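\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\odotZ}[1]{\overset{....}{#1}}
\newcommand{\Bb}{B^{\bullet}}

\begin{document}

\title{Decreasing Minimization on M-convex Sets:\\
A Short Proof of the Structure Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frank and Murota described the decreasingly minimal (dec-min) elements of an
M-convex set by means of a canonical chain, and showed that these elements are
the incidence vectors of the bases of a matroid, shifted by an integral vector.
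Their proof decomposes the base-polyhedron recursively. Later proofs of the
matroidal property go through Fenchel-type duality or integral convexity.

We give a short, self-contained proof of the whole theorem. To an element
admitting no local improvement we attach an integral vector by an explicit
formula. One inequality shows that this vector does not depend on the element,
and its level sets turn out to be the canonical chain. The same argument shows
that local optimality, decreasing minimality, increasing maximality and
square-sum minimality are equivalent, and it supplies the optimal dual solution
in the min-max formula for the square-sum.
\end{abstract}

{\bf Keywords}: Base-polyhedron, M-convex set, Matroid, Canonical chain,
Lexicographic minimization.

{\bf Mathematics Subject Classification (2010)}: 90C27, 05B35

\section{Introduction}

We consider the elements of an M-convex set that are lexicographically smallest
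once their components are sorted in decreasing order. These are called
decreasingly minimal, or dec-min. The main theorem of Frank and Murota
\cite[Theorems 5.1 and 5.7]{FM} describes all of them. They are the integral
points in the intersection of a face of the base-polyhedron with a unit box,
where both the face and the box come from a `canonical chain', and they form a
translate of the set of bases of a matroid. The aim of this paper is a simpler
proof of that theorem.

\subsection{Background}

\subsubsection{Earlier proofs}

The proof in \cite{FM} has several stages. Dec-min elements are first
characterized by the absence of local improvements, using a longest chain of
tight top sets and an induction along it. The largest component and its
multiplicity are then determined by two min-max theorems. These lead to a
`peak-set', along which the problem is shown to split. The structure theorem
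follows by induction on the contracted base-polyhedron.

A second proof of the matroidal property, in \cite[Section 5]{FMII}, is short
but rests on the Fenchel-type duality theorem of discrete convex analysis
\cite{Murota}. Murota and Tamura \cite{MT} proved that the dec-min elements of
any integrally convex set are cut out by some face and some unit box. They give
one proof by Fenchel-type duality and a longer one by Farkas' lemma. The bare
existence of the matroid can also be extracted from the exchange axiom, since
the minimizers of an M-convex function form an M-convex set \cite{Murota}.
The last two approaches do not identify the canonical chain.

\subsubsection{Sources of the present argument}

Our model is Fujishige's treatment of the continuous problem
\cite{Fuj80,Fujbook}. There, for the supermodular function $p$ defining the
polyhedron, the level sets of the minimum norm base maximize the functions
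$p(X)-\lambda|X|$. The estimate \eqref{estimate} below is the easy half of a
min-max relation going back to Edmonds \cite{Edmonds}, which appears in
\cite[Section 4]{FMII} as a formula for the total excess. The proof of
\cite[Theorem 4.3]{FM} uses the same estimate at the top level only.

It is also known that the canonical chain consists of the smallest maximizers
of $p(X)-k|X|$ for integers $k$ (\cite{FMII}, \cite[Section 3.3]{FMRZ}), and
that it can be read off from the tight sets of one dec-min element
\cite[Corollary 5.4]{FM}. In those papers the two facts supplement a structure
theorem that is already available. Local optimality criteria are due to
Groenevelt \cite{Gro}. For graph orientations and for allocations, related
decompositions were found by Borradaile, Migler and Wilfong \cite{BMW} and by
Zhu et al.~\cite{ZJLC}. We borrow the word `stable' from the latter.

\subsection{Main goals}

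The theorems below are those of Frank and Murota, and our contribution is the
proof. Its idea is to compare a locally optimal element $m$ with all integer
thresholds before anything is known about global optimality. In an integral
problem the level sets of $m$ need not be tight, so we first round $m$ up to a
vector $\gamma_m$ whose level sets are. Lemma~\ref{key} shows that $\gamma_m$
is the same for every $m$. All local optima therefore lie in one face and one
unit box, and so they agree up to the order of their components. Hence all of
them are global optima.

This replaces both the chain argument and the peak-set decomposition of
\cite{FM}. It needs no duality theorem, no theorem on intersecting a
base-polyhedron with a box, and no characterization of matroid polytopes.
In fact, no result is quoted without proof.

Section~\ref{SCbase} proves three standard facts on tight sets.
Section~\ref{SCchar} is the core of the paper. In Section~\ref{SCdescr} we
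match its outcome with the recursive definition of the canonical chain and
verify the basis axiom. This gives the structure theorem in its original form
(Theorems \ref{main} and \ref{matroid}). Section~\ref{SCsquare} derives the
min-max formula for the square-sum.

\subsection{Notation}

The ground-set $S$ is finite and non-empty. For $x\in\RR^S$ and $X\subseteq S$,
we write $\widetilde x(X)=\sum_{s\in X}x(s)$, $x|X$ for the restriction of $x$
to $X$, and $\chi_X$ for the incidence vector of $X$. The all-one vector is
${\bf 1}$. We abbreviate $\{s\in S: x(s)>k\}$ to $\{x>k\}$, and similarly for
$\geq$ and $=$. The set of integral points of a polyhedron $B$ is $\odotZ{B}$.
The {\bf smallest maximizer} of a set-function is a maximizer that is included
in all the others.

\section{Base-polyhedra and tight sets}
\label{SCbase}

Throughout, $p:2^S\to\ZZ\cup\{-\infty\}$ satisfies $p(\emptyset)=0$, has finite
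$p(S)$, and is supermodular, that is, $p(X)+p(Y)\leq p(X\cap Y)+p(X\cup Y)$ for
all $X,Y\subseteq S$. Its {\bf base-polyhedron}, which may be unbounded, is
\[
B=B'(p)=\{x\in\RR^S:\ \widetilde x(S)=p(S),\
 \widetilde x(X)\geq p(X)\ \text{ for all } X\subseteq S\}.
\]
The {\bf M-convex sets} are the sets $\odotZ{B}$ arising in this way. For
$x\in B$, a set $X$ is {\bf $x$-tight} if $\widetilde x(X)=p(X)$. In particular,
$\emptyset$ and $S$ are $x$-tight.

\begin{claim}\label{lattice}
The union and the intersection of two $x$-tight sets are $x$-tight.
\end{claim}

\begin{proof}
For $x$-tight $X$ and $Y$, the two ends of
\[
p(X)+p(Y)\leq p(X\cap Y)+p(X\cup Y)\leq
\widetilde x(X\cap Y)+\widetilde x(X\cup Y)=\widetilde x(X)+\widetilde x(Y)
\]
are equal.
\end{proof}

Thus each $t\in S$ lies in a smallest $x$-tight set, denoted by $T_x(t)$.

\begin{claim}\label{exchange}
For $m\in\odotZ{B}$, we have $m+\chi_s-\chi_t\in\odotZ{B}$ if and only if
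$s\in T_m(t)$.
\end{claim}

\begin{proof}
The sum over a set drops, by exactly 1, only when the set contains $t$ and
avoids $s$. By integrality, the new vector is in $B$ exactly when no such set is
$m$-tight.
\end{proof}

For a chain $\emptyset=C_0\subset C_1\subset\dots\subset C_q=S$ of sets with
finite $p$-values, let
\begin{equation}\label{pi}
S_i:=C_i-C_{i-1},\qquad
p_i(X):=p(X\cup C_{i-1})-p(C_{i-1})\quad (X\subseteq S_i).
\end{equation}

\begin{claim}\label{face}
A vector $x$ belongs to $B$ and makes every $C_i$ tight if and only if
$x|S_i\in B'(p_i)$ for every $i$.
\end{claim}

\begin{proof}
For necessity, subtract $\widetilde x(C_{i-1})=p(C_{i-1})$ from
$\widetilde x(X\cup C_{i-1})\geq p(X\cup C_{i-1})$, which is an equality for
$X=S_i$. For sufficiency, let $p(X)$ be finite. By supermodularity, each
$p(X\cap C_i)$ is finite and
\[
\widetilde x(X\cap S_i)\geq p_i(X\cap S_i)\geq p(X\cap C_i)-p(X\cap C_{i-1}).
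\]
Summing over $i$ gives $\widetilde x(X)\geq p(X)$, with equality when $X$ is in
the chain.
\end{proof}

If the chain is chosen maximal, then $p_i=-\infty$ on all non-empty proper
subsets of $S_i$, so each $B'(p_i)$ has an integral point. Hence
$\odotZ{B}\neq\emptyset$.

\section{Characterizing decreasingly minimal elements}
\label{SCchar}

\subsection{Stable elements}

An element of $\odotZ{B}$ is {\bf dec-min} if the decreasing rearrangement of
its components is lexicographically smallest over $\odotZ{B}$. It is
{\bf inc-max} if the increasing rearrangement is lexicographically largest.
Two vectors are {\bf value-equivalent} if they differ only in the order of
their components. The {\bf square-sum} of $x$ is $W(x)=\sum_{s\in S}x(s)^2$.

A {\bf 1-tightening step} moves from $m\in\odotZ{B}$ to
$m+\chi_s-\chi_t\in\odotZ{B}$, where $m(t)\geq m(s)+2$. Both new values lie
strictly between the two old ones. The step is therefore a strict improvement in
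both lexicographic senses, and it lowers the non-negative integer $W$.
We call $m$ {\bf stable} if it admits no such step. Starting from any element of
$\odotZ{B}$, finitely many steps lead to a stable one. By Claim~\ref{exchange},
$m$ is stable if and only if
\begin{equation}\label{stable}
m(s)\geq m(t)-1\quad\text{whenever } s\in T_m(t).
\end{equation}

\subsection{Rounding up a stable element}

For a stable $m$, define $\gamma_m\in\ZZ^S$ by
\[
\gamma_m(s):=\max\{m(t):\ t\in S,\ s\in T_m(t)\}.
\]
From $s\in T_m(s)$ and \eqref{stable} we get
\begin{equation}\label{box}
\gamma_m-{\bf 1}\leq m\leq\gamma_m .
\end{equation}
For an integer $k$, the set $\{\gamma_m>k\}$ is the union of the sets $T_m(t)$
with $m(t)>k$. So, by Claim~\ref{lattice},
\begin{equation}\label{closure}
\{\gamma_m>k\}\ \text{ is the smallest $m$-tight set including }\ \{m>k\}.
\end{equation}

\begin{lemma}\label{key}
For every stable $m$ and every integer $k$, the set $\{\gamma_m>k\}$ is the
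smallest maximizer of $p(X)-k|X|$. In particular, $\gamma_m$ does not depend
on $m$.
\end{lemma}

\begin{proof}
Every $X\subseteq S$ satisfies
\begin{equation}\label{estimate}
p(X)-k|X|\ \leq\ \sum_{s\in X}(m(s)-k)\ \leq\ \sum_{s\in \{m>k\}}(m(s)-k).
\end{equation}
Equality holds throughout if and only if $X$ is $m$-tight and
$\{m>k\}\subseteq X\subseteq\{m\geq k\}$. The set $\{\gamma_m>k\}$ meets these
conditions by \eqref{closure} and \eqref{box}. Hence the maximizers are exactly
the sets meeting them, and by \eqref{closure} each of these includes
$\{\gamma_m>k\}$.
\end{proof}

\subsection{The characterization}

Write $\gamma$ for the common vector $\gamma_m$. Put $L(k):=\{\gamma>k\}$ and
\[
\Bb:=\{x\in B:\ \gamma-{\bf 1}\leq x\leq\gamma,\
 \text{ and $L(k)$ is $x$-tight for every } k\in\ZZ\}.
\]

\begin{theorem}\label{equiv}
For $m\in\odotZ{B}$, the following are equivalent.

\smallskip\noindent{\rm (A)} \ $m$ is stable.

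\smallskip\noindent{\rm (B)} \ $m\in\Bb$.

\smallskip\noindent{\rm (C1)} \ $m$ is dec-min.

\smallskip\noindent{\rm (C2)} \ $m$ is inc-max.

\smallskip\noindent{\rm (C3)} \ $m$ minimizes $W$ over $\odotZ{B}$.
\end{theorem}

\begin{proof}
(A)$\to$(B): This is \eqref{box} and \eqref{closure}, since $\gamma_m=\gamma$.

\smallskip
(B)$\to$(C1), (C2), (C3): On the set $\{\gamma=k\}=L(k-1)-L(k)$, an integral
element of $\Bb$ takes only the values $k-1$ and $k$, and its sum there is
$p(L(k-1))-p(L(k))$. This fixes how often each of the two values occurs. So all
integral elements of $\Bb$ are value-equivalent.

Now take any $x\in\odotZ{B}$, and apply 1-tightening steps until a stable
element $x'$ is reached. Then $x'\in\Bb$ by (A)$\to$(B), so $x'$ is
value-equivalent to $m$. In each of the three senses $x'$ is at least as good as
$x$, and hence so is $m$.

\smallskip
Each of (C1), (C2), (C3) implies (A), because a 1-tightening step is a strict
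improvement in all three senses.
\end{proof}

\section{The set of all decreasingly minimal elements}
\label{SCdescr}

\subsection{The canonical chain}

We recall the definition from \cite[Section 5.1]{FM}. Start with
$C_0=\emptyset$. As long as $C_{j-1}\neq S$, let
\[
\beta_j:=\max\left\{\left\lceil
\frac{p(X\cup C_{j-1})-p(C_{j-1})}{|X|}\right\rceil:\
\emptyset\neq X\subseteq S-C_{j-1}\right\},
\]
let $S_j$ be the smallest maximizer of
\[
h_j(X):=p(X\cup C_{j-1})-p(C_{j-1})-(\beta_j-1)|X|
\qquad (X\subseteq S-C_{j-1}),
\]
and put $C_j:=C_{j-1}\cup S_j$. The process ends with some $C_q=S$. The sets
$C_j$ form the {\bf canonical chain}, the sets $S_j$ the {\bf canonical
partition}, and the numbers $\beta_j$ the {\bf essential value-sequence}.

\begin{proposition}\label{canon}
The numbers $\beta_1,\dots,\beta_q$ are the distinct values of $\gamma$ in
decreasing order, and $S_j=\{\gamma=\beta_j\}$ for each $j$.
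\end{proposition}

\begin{proof}
Let $k$ be the $j$-th largest of the distinct values of $\gamma$. By induction
on $j$, the set $C:=C_{j-1}$ equals $L(k)$. For $X\subseteq S-C$, let
$h(X):=p(X\cup C)-p(C)-(k-1)|X|$. We apply Lemma~\ref{key} twice.

Since $C$ maximizes $p(X)-k|X|$, we have $p(X\cup C)-p(C)\leq k|X|$ for all
$X\subseteq S-C$. Thus $\beta_j\leq k$.

Up to an additive constant, $h(X)$ is $p(X\cup C)-(k-1)|X\cup C|$. Its smallest
maximizer is therefore $Y:=L(k-1)-C=\{\gamma=k\}$. As $Y\neq\emptyset$, we have
$h(Y)>h(\emptyset)=0$, which gives $\beta_j>k-1$.

Hence $\beta_j=k$, $h_j=h$ and $S_j=Y$.
\end{proof}

From now on, $p_i$ is the function \eqref{pi} for the canonical chain, and
$T_i:=[\beta_i-1,\beta_i]^{S_i}$.

\begin{theorem}[{\cite[Theorem 5.1 and Corollary 5.2]{FM}}]\label{main}
An element $m$ of $\odotZ{B}$ is dec-min if and only if, for $i=1,\dots,q$, the
set $C_i$ is $m$-tight and $\beta_i-1\leq m(s)\leq\beta_i$ for all $s\in S_i$.
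Equivalently, $m|S_i\in B'(p_i)\cap T_i$ for $i=1,\dots,q$.
\end{theorem}

\begin{proof}
By Proposition~\ref{canon}, the sets $L(k)$ are exactly $C_0,\dots,C_q$, and the
first condition says that $m\in\Bb$. Apply Theorem~\ref{equiv}, and then
Claim~\ref{face} for the second form.
\end{proof}

\begin{remark}
In \cite[Theorem 3.3]{FM} there is one more condition equivalent to
dec-minimality. It asks for a chain of $m$-tight sets, ending with $S$, such
that $m$ is at least as large inside each member as outside it, and $m$ varies
by at most 1 on each difference set. For a dec-min $m$, the canonical chain is
such a chain by Theorem~\ref{main}. Conversely, given such a chain and
$m(t)\geq m(s)+2$, some member contains $t$ but not $s$. So \eqref{stable}
holds.
\end{remark}

\subsection{The matroid}

Let $\Delta^*:=\gamma-{\bf 1}$, so that $\Delta^*(s)=\beta_i-1$ for $s\in S_i$.
Let ${\cal B}_i$ consist of the sets $F\subseteq S_i$ for which
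\[
|F\cap X|\geq p_i(X)-(\beta_i-1)|X|\quad\text{for all } X\subseteq S_i,
\text{ with equality for } X=S_i .
\]

\begin{theorem}[{\cite[Proposition 5.6 and Theorem 5.7]{FM}}]\label{matroid}
Each ${\cal B}_i$ is the set of bases of a matroid $M_i$ on $S_i$. Let $M^*$ be
the direct sum of $M_1,\dots,M_q$. The dec-min elements of $\odotZ{B}$ are
exactly the vectors $\chi_F+\Delta^*$ where $F$ is a basis of $M^*$. Moreover,
$\Bb$ is the base-polytope of $M^*$ translated by $\Delta^*$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, the dec-min elements are the vectors $\chi_F+\Delta^*$
with $F\cap S_i\in{\cal B}_i$ for all $i$. In particular, no ${\cal B}_i$ is
empty. The basis exchange axiom for ${\cal B}_i$ thus reduces to the following
statement: if $x$ and $y$ are dec-min and $x(t)>y(t)$ for some $t\in S_i$, then
there is an $s\in S_i$ with $x(s)<y(s)$ such that $x+\chi_s-\chi_t$ is dec-min.

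Let $Z:=T_x(t)\cap S_i$. As $C_i$ is $x$-tight, we have $T_x(t)\subseteq C_i$.
So $Z\cup C_{i-1}=T_x(t)\cup C_{i-1}$ is $x$-tight, and
\[
\widetilde x(Z)=p_i(Z)\leq\widetilde y(Z).
\]
Since $t\in Z$ and $x(t)>y(t)$, some $s\in Z$ has $x(s)<y(s)$. By
Claim~\ref{exchange}, $x+\chi_s-\chi_t$ is in $\odotZ{B}$. As $x(t)=\beta_i$ and
$x(s)=\beta_i-1$, this vector is value-equivalent to $x$, and hence dec-min.

For the last assertion it remains to show that the polytope $\Bb$ has integral
vertices. Suppose that $z\in\Bb$ has a fractional component, and let $U$ be a
minimal $z$-tight set on which $z$ is not integral. Since $\widetilde z(U)=p(U)$
is an integer, $z$ is fractional at two distinct elements $s,t$ of $U$. By
Claim~\ref{lattice} and minimality, a $z$-tight set containing $s$ or $t$
includes $U$, and so contains both. Hence
$z\pm\varepsilon(\chi_s-\chi_t)\in\Bb$ for small $\varepsilon>0$, and $z$ is not
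a vertex.
\end{proof}

\begin{example}
Take the graph of \cite[Example 3.2]{FM}, with edges $bc$, $cd$, $da$ and five
parallel edges $ab$, and let $p(X)$ count the edges induced by $X$. For
$m=(3,2,2,1)$ we have $T_m(a)=T_m(b)=\{a,b\}$, $T_m(d)=\{a,b,d\}$ and
$T_m(c)=S$. Thus $m$ is stable and $\gamma=(3,3,2,2)$. The canonical partition
consists of $\{a,b\}$ and $\{c,d\}$, and $\Delta^*=(2,2,1,1)$. A basis of $M^*$
picks one element from each of the two parts.
\end{example}

\section{Integral square-sum minimization}
\label{SCsquare}

The vector $\gamma$ also yields the dual optimum for the square-sum. The
calculation in this section is that of \cite[Section 6.2]{FM}. For $\pi\in\ZZ^S$
with smallest component $a$, the {\bf linear extension} of $p$ takes the value
\[
\hat p(\pi)=a\,p(S)+\sum_{k\geq a}p(\{\pi>k\}).
\]

\begin{theorem}[{\cite[Theorem 6.10 and Corollary 6.11]{FM}}]
We have
\[
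\min\{W(m): m\in\odotZ{B}\}=
\max\left\{\hat p(\pi)-\sum_{s\in S}
\left\lfloor\frac{\pi(s)}{2}\right\rfloor
\left\lceil\frac{\pi(s)}{2}\right\rceil:\ \pi\in\ZZ^S\right\},
\]
and the maximum is attained by the odd vector $\pi^*=2\gamma-{\bf 1}$.
\end{theorem}

\begin{proof}
Let $m\in\odotZ{B}$ and $\pi\in\ZZ^S$. Since
$\pi=a{\bf 1}+\sum_{k\geq a}\chi_{\{\pi>k\}}$, we have
$\sum_s\pi(s)m(s)\geq\hat p(\pi)$, with equality if every set $\{\pi>k\}$ is
$m$-tight. By integrality,
\[
\sum_{s\in S}\bigl(m(s)-\lfloor\pi(s)/2\rfloor\bigr)
\bigl(m(s)-\lceil\pi(s)/2\rceil\bigr)\geq 0 .
\]
Adding the two inequalities gives $\min\geq\max$. For $m\in\Bb$ and $\pi=\pi^*$
both are equalities, because $\pi^*$ has the same level sets as $\gamma$, and
$m(s)\in\{\gamma(s)-1,\gamma(s)\}$ for every $s$.
\end{proof}

\section{Conclusion}

The structure theorem comes down to Lemma~\ref{key}: every stable element rounds
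up to the same vector $\gamma$. The canonical partition, the essential values,
the translation vector $\gamma-{\bf 1}$ and the dual optimum $2\gamma-{\bf 1}$
are all read off from it. The recursion of \cite{FM} appears only in
Proposition~\ref{canon}, whose sole purpose is to translate between the two
descriptions. We have not revisited the description of all dual optima in
\cite[Section 6.3]{FM}, nor the comparison with the continuous problem in
\cite{FMRZ}.

\end{document}
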